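\documentclass[12pt,letterpaper]{scrartcl}

\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage[totalwidth=440pt,totalheight=620pt]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbbm{1}}
\newcommand{\Is}{\mathcal{I}_{\zeta,\epsilon}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cu}{{\cup}}
\newcommand{\ca}{{\cap}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hw}{\widehat{w}}

\begin{document}

\title{Fibonacci-type orbifold data\\ from the Temperley--Lieb relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
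\maketitle

\begin{abstract}
Mulevi\v{c}ius and Runkel classified the orbifold data of Fibonacci type in Ising modular categories. There are 32 of them, labelled by a primitive $48^\text{th}$ root of unity $h$ and a sign. Their proof is completed by computer algebra. We prove existence and classification by a short calculation which is written out in full. The only non-trivial block of the associator is built from the Temperley--Lieb element $h^5+h^{-5}U$. A rule for sliding such elements around a cup solves the pentagon equation and produces the cyclotomic polynomial of $h$. The four duality axioms then reduce to a formula for the inverse of one $2\times2$ block matrix.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and summary}

Orbifold data are the input for the state sum construction of \cite{CRS1}, which is performed inside a topological quantum field theory with defects. If the theory is the Reshetikhin--Turaev theory of a modular fusion category $\mathcal{C}$, this input is a tuple
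\[
\mathbb{A}=(A,T,\alpha,\bar\alpha,\psi,\phi)
\]
in $\mathcal{C}$, subject to eight conditions (O1)--(O8) \cite{CRS2,MR1}. It resembles a spherical fusion category. The Frobenius algebra $A$ takes the place of the set of simple objects, and the $A$-$(A\otimes A)$-bimodule $T$ that of the fusion spaces. The morphisms $\alpha,\bar\alpha$ correspond to the associator and its inverse, and $\psi,\phi$ account for dimensions.

Mulevi\v{c}ius and Runkel \cite{MR2} found examples in the Ising-type categories $\Is$, where $\zeta^8=-1$ and $\epsilon=\pm1$. These categories have simple objects $\one,\varepsilon,\sigma$, with $\sigma\otimes\sigma\cong\one\oplus\varepsilon$. The ansatz of \cite{MR2} uses two labels $\iota,\varphi$ and reads
\begin{equation}\label{eq:ansatz}
A=\one_\iota\oplus\one_\varphi\ ,\quad
T=\bigoplus_{a,b,c}{}_at_{bc}\ ,\quad
{}_at_{bc}=
\begin{cases}
\sigma & \text{if no label is $\iota$,}\\
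0 & \text{if exactly two labels are $\iota$,}\\
\one & \text{otherwise.}
\end{cases}
\end{equation}
This is the Fibonacci fusion rule, with the multiplicity of $\varphi$ in $\varphi\otimes\varphi$ replaced by the object $\sigma$. Our purpose is to give a simple proof of their main result.

\begin{thm}[{\cite[Thms.\,1.1 and 5.1]{MR2}}]\label{thm:main}
Let $h$ be a primitive $48^\text{th}$ root of unity, $\zeta=h^3$ and $\epsilon=\pm1$. Then $\Is$ contains an orbifold datum $\mathbb{A}_{h,\epsilon}$ of the form \eqref{eq:ansatz}. Up to rescalings and $T$-compatible isomorphisms, there are no other normalised orbifold data of this form in Ising-type categories.
\end{thm}

The terminology is recalled in Section~\ref{sec:axioms}, and Theorem~\ref{thm:detail} gives the statement with all coefficients.

In \cite{MR2} the axioms are expanded into polynomial equations involving the $F$- and $R$-matrices of $\Is$. Six instances of the pentagon (O1), together with (O2), (O3) and (O8), leave finitely many candidates. These are substituted into the rest of (O1) and into (O4)--(O7), mostly with Mathematica. Both the existence of solutions and the primitivity of $h$ come from that last step.

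We do not expand in fusion channels. Let $U$ be the Temperley--Lieb generator of $\End(\sigma\otimes\sigma)$ and let $\beta$ be the braiding of $\sigma$ with itself. Turning a diagram by a right angle defines a linear map $S\mapsto\widehat S$ which exchanges $1$ and $U$. The component $W$ of the associator with all labels $\varphi$ is governed by two identities,
\begin{equation}\label{eq:intro}
W\beta=h\,\hW\ ,\qquad W\hW=1-xU\ ,
\end{equation}
where the scalars $h$ and $x$ are two other components. The first identity forces $h^8+h^{-8}=1$, which is the $48^\text{th}$ cyclotomic equation, and the solution is $W=h^5+h^{-5}U$. The largest part of the pentagon follows from \eqref{eq:intro} in four lines. Conditions (O4)--(O7) ask that certain turned versions of the associator and of its inverse are again inverse to each other. By \eqref{eq:intro}, the turned matrices are the original ones up to diagonal factors, so they need no separate computation.

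The proof uses only the definition of an orbifold datum, the Ising fusion rules, and the four constants in \eqref{eq:constants}. The further results of \cite{MR2} on the modular categories built from $\mathbb{A}_{h,\epsilon}$ are not treated here.

\begin{rem}~
\begin{enumerate}
\item The ansatz, the solution and the variables $f,g$ below are due to \cite{MR2}. We also follow that paper in deriving $x^2+\lambda x=1$ and $h^3=\zeta$ in Step~2 of the proof, and in the treatment of (O8) and the free parameters in Step~5. The diagram calculus is that of the Kauffman bracket \cite{Ka}, and the use of tetrahedral symmetry is familiar from state sums \cite{BW}. The contribution of the present paper is the reduction of the axioms to \eqref{eq:intro}.

\item Mulevi\v{c}ius has shown that every condensation can be undone by an orbifold datum, and that for the $E_6$ algebra in $\mathcal{C}(sl(2),10)$ this datum can be Morita transported to one of Fibonacci type \cite[Thms.\,6.14 and 6.16]{Mu}. This explains where the example comes from. As a route to existence it requires $\mathcal{C}(sl(2),10)$, its exceptional algebra and the general inversion theorem, none of which is needed below.

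\item Closely related categories have been described in several ways. Hagge and Hong solve the pentagon equations for the even part of the $E_6$ category, with matrices of size up to $16$ \cite{HH}, and Bigelow gives a skein theory for $E_6$ \cite{Bi}. The $E_6$ category appears as a module tensor category in \cite{HPT}, and a fermionic quotient with Fibonacci-like fusion rules is studied in \cite{ALW}. We use no results from these papers.
\end{enumerate}
\end{rem}

Section~\ref{sec:axioms} states the axioms, Section~\ref{sec:Ising} sets up the calculus for $\sigma$, and Section~\ref{sec:solution} contains the proof. The appendix compares our conventions with the polynomial equations of \cite{MR2}.

\section{Orbifold data via labelled tetrahedra}\label{sec:axioms}

This section spells out the definition of an orbifold datum \cite[Sec.\,3.2]{CRS2}, \cite[Def.\,2.2]{MR1} for an algebra $A=\bigoplus_{a\in B}\one_a$, with $\phi$ normalised as in \cite{MR2}. We work over $\mathbb{C}$, suppress associators and unitors, and write $\beta_{K,L}\colon K\otimes L\to L\otimes K$ for the braiding.

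For such an $A$, the bimodule $T$ is a family of objects ${}_at_{bc}$, a tensor product over $A$ matches labels, and $\psi$ is a family of non-zero numbers $\psi_a$. Also $\phi$ is a non-zero number. Six labels $a,b,c,d,p,q\in B$ determine four objects
\begin{equation}
X={}_at_{bp}\ ,\qquad Y={}_pt_{cd}\ ,\qquad Z={}_at_{qd}\ ,\qquad V={}_qt_{bc}\ .
\end{equation}
We regard the labels as the edges of a tetrahedron and the objects as its faces. The pairs of opposite edges are $(a,c)$, $(b,d)$ and $(p,q)$. The corresponding components of $\alpha$ and $\bar\alpha$ are written as $\psi_c^{-2}f$ and $\psi_c^2\psi_p^{-2}\psi_q^{-2}g$, where
\begin{equation}
f=f^a_{bcd}|_{pq}\colon X\otimes Y\to Z\otimes V\ ,\qquad
g=g^a_{bcd}|_{qp}\colon Z\otimes V\to X\otimes Y\ .
\end{equation}
For fixed $a,b,c,d$ they are the entries of matrices $f^a_{bcd}$ and $g^a_{bcd}$.

A morphism $k\colon K\otimes L\to P\otimes Q$ can be \emph{turned} in two directions:
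\begin{align}
k^{\triangleleft}&=(\ev_P\otimes1\otimes1)(1\otimes k\otimes1)(1\otimes1\otimes\coev_L)
\ \colon\ P^*\otimes K\to Q\otimes L^*\ ,\nonumber\\
k^{\triangleright}&=(1\otimes1\otimes\widetilde{\ev}_Q)(1\otimes k\otimes1)(\widetilde{\coev}_K\otimes1\otimes1)
\ \colon\ L\otimes Q^*\to K^*\otimes P\ .
\end{align}
We can now list the axioms, one direct summand at a time. The first is the pentagon,
\begin{multline}\tag{O1}
(f^a_{sde}|_{qr}\otimes1)\,(1\otimes\beta^{-1}_{{}_qt_{de},\,{}_st_{bc}})\,(f^a_{bcq}|_{ps}\otimes1)\\
=\sum_{n\in B}(1\otimes f^r_{bcd}|_{ns})\,(f^a_{bne}|_{pr}\otimes1)\,(1\otimes f^p_{cde}|_{qn})\ ,
\end{multline}
an identity of morphisms ${}_at_{bp}\otimes{}_pt_{cq}\otimes{}_qt_{de}\to{}_at_{re}\otimes{}_rt_{sd}\otimes{}_st_{bc}$. The others are
\begin{align}
f^a_{bcd}\circ g^a_{bcd}&=\id\ ,\tag{O2}\\
g^a_{bcd}\circ f^a_{bcd}&=\id\ ,\tag{O3}\\
\sum_{d}\frac{\psi_b^2\psi_d^2}{\psi_p^2\psi_q^2}\,
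(\beta_{Y,X'}^{-1}\,g')^{\triangleleft}\circ(f\beta_{Y,X})^{\triangleright}
&=\delta_{bb'}\,\id_{X\otimes V^*}\ ,\tag{O4}\\
\sum_{b}\frac{\psi_b^2\psi_d^2}{\psi_p^2\psi_q^2}\,
(\beta_{Z',V}\,f')^{\triangleleft}\circ(g\beta_{Z,V}^{-1})^{\triangleright}
&=\delta_{dd'}\,\id_{Z\otimes Y^*}\ ,\tag{O5}\\
\sum_{c}\frac{\psi_a^2\psi_c^2}{\psi_p^2\psi_q^2}\,
(g')^{\triangleright}\circ f^{\triangleleft}
&=\delta_{aa'}\,\id_{Z^*\otimes X}\ ,\tag{O6}\\
\sum_{a}\frac{\psi_a^2\psi_c^2}{\psi_p^2\psi_q^2}\,
(f')^{\triangleleft}\circ g^{\triangleright}
&=\delta_{cc'}\,\id_{V\otimes Y^*}\ ,\tag{O7}
\end{align}
\begin{equation}\tag{O8}
\sum_{b,c}\psi_b^2\psi_c^2\dim{}_at_{bc}
=\sum_{b,c}\psi_b^2\psi_c^2\dim{}_bt_{ca}
=\sum_{b,c}\psi_b^2\psi_c^2\dim{}_ct_{ab}
=\psi_a^2\,\phi^{-2}\ .
\end{equation}
A prime on an object or morphism means that the label named in the Kronecker symbol is replaced by its primed copy. Only the squares of $\psi_a$ and $\phi$ occur, and as in \cite{MR2} we disregard the choice of their square roots.

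Two operations produce new orbifold data from a given one. A \emph{rescaling} by $\xi\in\mathbb{C}^\times$ replaces $(\psi_a^2,\phi^2)$ by $(\xi^{-1}\psi_a^2,\xi\phi^2)$ and keeps $f,g$ fixed. A \emph{$T$-compatible isomorphism} conjugates $\alpha,\bar\alpha$ by $\rho\otimes\rho$, for a bimodule isomorphism $\rho$ of $T$.

For the ansatz \eqref{eq:ansatz}, the source and target of $f^a_{bcd}$ reduce to the same summand of $T$ whenever one of $b,c,d$ is $\iota$. The datum is \emph{normalised} if $f^a_{bcd}$ is the identity in all these cases. This is the normalisation assumed in \cite[Thm.\,5.1]{MR2}.

\section{Ising-type categories and the sliding rule}\label{sec:Ising}

Let $\zeta^8=-1$, $\epsilon=\pm1$ and $\lambda=\zeta^2+\zeta^{-2}$, so that $\lambda^2=2$. In $\Is$ one has $\sigma\otimes\sigma\cong\one\oplus\varepsilon$ and $\varepsilon\otimes\sigma\cong\sigma$. Of the data defining this category \cite[App.\,B]{DGNO}, in the parametrisation of \cite[Sec.\,4]{MR2}, we need
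\begin{equation}\label{eq:constants}
F^{(\sigma\sigma\sigma)\sigma}_{\one\one}=\lambda^{-1}\ ,\quad
R^{(\sigma\sigma)\one}=\zeta\ ,\quad
R^{(\sigma\sigma)\varepsilon}=\zeta^{-3}\ ,\quad
\dim\sigma=\epsilon\lambda\ .
\end{equation}
Let $\ca\colon\sigma\otimes\sigma\to\one$ be a basis morphism and define $\cu\colon\one\to\sigma\otimes\sigma$ by $\ca\cu=\lambda$. The first equation in \eqref{eq:constants} says that $\ca$ and $\cu$ satisfy the zigzag identities. In view of the last one, we may take
\begin{equation}\label{eq:duals}
\sigma^*=\sigma\ ,\quad \ev_\sigma=\ca\ ,\quad\coev_\sigma=\cu\ ,\quad
\widetilde{\ev}_\sigma=\epsilon\,\ca\ ,\quad\widetilde{\coev}_\sigma=\epsilon\,\cu\ .
\end{equation}

The commutative algebra $\End(\sigma\otimes\sigma)$ has the basis $1$, $U=\cu\ca$. For $S=u+vU$ we put
\[
\widehat S=v+uU\ .
\]
By the zigzag identities, $S^\triangleleft=S^\triangleright=\widehat S$. The element $S$ acts as $u+\lambda v$ on $\one$ and as $u$ on $\varepsilon$. Since $\zeta^{\mp3}+\lambda\zeta^{\pm3}=\zeta^{\pm1}$, the braiding $\beta=\beta_{\sigma,\sigma}$ satisfies
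\begin{equation}\label{eq:beta}
\beta=\zeta^{-3}+\zeta^3U\ ,\qquad \beta^{-1}=\widehat\beta\ ,\qquad
\beta\cu=\zeta\,\cu\ ,\qquad \ca\beta=\zeta\,\ca\ .
\end{equation}

On three strands we write $S_1=S\otimes1$ and $S_2=1\otimes S$, and likewise $\cu_i\colon\sigma\to\sigma^{\otimes3}$ and $\ca_i\colon\sigma^{\otimes3}\to\sigma$. The matrix $(\ca_i\cu_j)=\left(\begin{smallmatrix}\lambda&1\\1&\lambda\end{smallmatrix}\right)$ has determinant $1$, and $\sigma^{\otimes3}\cong\sigma\oplus\sigma$. Therefore
\begin{equation}\label{eq:basis}
(\cu_1,\cu_2)\colon\sigma\oplus\sigma\longrightarrow\sigma^{\otimes3}\quad\text{is an isomorphism.}
\end{equation}
For $i\neq j$ we have $S_i\cu_j=u\,\cu_j+v\,\cu_i$ and $\ca_jS_i=u\,\ca_j+v\,\ca_i$. Each of these morphisms thus determines $S$, and we obtain the \emph{sliding rule}
\begin{equation}\label{eq:slide}
\boxed{~S_i\,\cu_j=\widehat S_j\,\cu_i\ ,\qquad \ca_j\,S_i=\ca_i\,\widehat S_j\qquad(i\neq j)\ .~}
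\end{equation}

\section{The Fibonacci-type solutions}\label{sec:solution}

Let $A$ and $T$ be as in \eqref{eq:ansatz}. Normalisation leaves just two of the matrices $f^a_{bcd}$ undetermined. They are endomorphisms of $\sigma$ and of $\one\oplus(\sigma\otimes\sigma)$, and so have the form
\begin{equation}\label{eq:unknowns}
f^\iota_{\varphi\varphi\varphi}=h\,\id_\sigma\ ,\qquad
f^\varphi_{\varphi\varphi\varphi}=M=\begin{pmatrix}x&z\,\ca\\ y\,\cu&W\end{pmatrix},\qquad W=u+vU\ ,
\end{equation}
with $h,x,y,z,u,v\in\mathbb{C}$. We write $w=u+\lambda v$ and $\hw=v+\lambda u$ for the eigenvalues of $W$ and $\hW$ on $\one$. Consider the conditions
\begin{gather}
h^3=\zeta\ ,\qquad h^8+h^{-8}=1\ ,\label{eq:sol-h}\\
x=-(h^2+h^{-2})\ ,\qquad W=h^5+h^{-5}U\ ,\qquad hyz=x\ ,\label{eq:sol-f}\\
\psi_\iota^2\phi^2=\frac1{3-h^4-h^{-4}}\ ,\qquad
\psi_\varphi^2\phi^2=-\epsilon\,\frac{h^{10}+h^{-10}}{3-h^4-h^{-4}}\ .\label{eq:sol-psi}
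\end{gather}
The $48^\text{th}$ cyclotomic polynomial is $h^{16}-h^8+1$, so the second equation in \eqref{eq:sol-h} holds exactly for the primitive $48^\text{th}$ roots of unity. Every such root has $h^{24}=-1$, so its cube is an allowed value of $\zeta$. Theorem~\ref{thm:main} is therefore contained in the following statement.

\begin{thm}\label{thm:detail}
If \eqref{eq:sol-h}--\eqref{eq:sol-psi} hold, then all $f^a_{bcd}$ are invertible, and setting $g^a_{bcd}=(f^a_{bcd})^{-1}$ gives an orbifold datum in $\Is$. Conversely, all normalised orbifold data of the form \eqref{eq:ansatz} arise in this way. For fixed $h$ and $\epsilon$, rescalings and $T$-compatible isomorphisms act transitively on the remaining parameters $\phi^2,y\in\mathbb{C}^\times$.
\end{thm}

The arithmetic needed for the proof is collected in one lemma.

\begin{lem}\label{lem:identities}
Conditions \eqref{eq:sol-h} and \eqref{eq:sol-f} imply
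\begin{gather}
x^2+\lambda x=1\ ,\qquad x^{-1}=-(h^{10}+h^{-10})\ ,\qquad w=-x/h\ ,\qquad\hw=-hx\ ,\label{eq:scalars}\\
W\beta=h\,\hW\ ,\qquad W\hW=1-xU\ ,\label{eq:W}\\
M^{-1}=N:=\begin{pmatrix}x&hz\,\ca\\ hy\,\cu&\hW\end{pmatrix}.\label{eq:N}
\end{gather}
\end{lem}

\begin{proof}
We have $\lambda=h^6+h^{-6}$, and $h^{k+8}+h^{k-8}=h^k$ for every $k$. Hence
\begin{align*}
x^2+\lambda x&=2-h^8-h^{-8}=1\ , &
h^{10}+h^{-10}+\lambda&=h^2+h^{-2}=-x\ ,\\
w&=h^5+h^{-11}+h=h^{-3}+h\ , &
\hw&=h^{-5}+h^{11}+h^{-1}=h^3+h^{-1}\ .
\end{align*}
This proves \eqref{eq:scalars}, as $x^{-1}=x+\lambda$. Next, by \eqref{eq:beta},
\[
W\beta=h^{-4}+(h^{14}+h^{-2})U=h^{-4}+h^6U\ ,\qquad
W\hW=1+(h^{10}+h^{-10}+\lambda)U\ ,
\]
which is \eqref{eq:W}. Finally,
\[
MN=\begin{pmatrix}x^2+\lambda x&z(hx+\hw)\,\ca\\ y(x+hw)\,\cu&xU+W\hW\end{pmatrix}=\id\ ,
\]
and in a finite-dimensional algebra a right inverse is an inverse.
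\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detail}]
Steps 1--3 show that (O1) is equivalent to \eqref{eq:sol-h} and \eqref{eq:sol-f}. Steps 4 and 5 show that the remaining axioms then amount to $g=f^{-1}$ and \eqref{eq:sol-psi}.

\medskip\noindent\textbf{Step 1: writing out the pentagon.}
If one of $b,c,d,e$ is $\iota$, the braiding in (O1) is trivial. By normalisation, both sides then equal a component of $f^a_{cde}$, $f^a_{bde}$, $f^a_{bce}$ or $f^a_{bcd}$, respectively, and (O1) holds. So let $b=c=d=e=\varphi$.

For $a=\iota$ we must have $p=r=\varphi$, and the left hand side vanishes unless $s=q$. With $D=\diag(1,h)$, the equations for the various $q,s$ combine to
\begin{equation}\tag{a}
\diag(1,h^2\beta^{-1})=MDM\ .
\end{equation}
For $a=\varphi$, each of the pairs $pq$ and $rs$ is one of $\iota\varphi$, $\varphi\iota$, $\varphi\varphi$. Substituting \eqref{eq:unknowns} into (O1) gives the nine equations in the third column below. The fourth column gives an equivalent form, obtained from the sliding rule and \eqref{eq:beta}.
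\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{cc|l|l|c}
pq&rs&\text{(O1)}&\text{after sliding}&\\ \hline
\iota\varphi&\iota\varphi& yz\,\ca_1\beta_2^{-1}\cu_1=h^2x&\zeta yz=h^2x&\text{(b)}\\
\iota\varphi&\varphi\iota& x=hyz\,\ca_2\cu_1& x=hyz&\text{(c)}\\
\varphi\iota&\iota\varphi& x=hyz\,\ca_1\cu_2& x=hyz&\text{(c$'$)}\\
\varphi\iota&\varphi\iota& 0=x^2+yz\,\ca_2W_1\cu_2& x^2+yz\,\hw=0&\text{(d)}\\
\iota\varphi&\varphi\varphi& y\,W_1\beta_2^{-1}\cu_1=hy\,W_2\cu_1& y\,(W\beta-h\hW)=0&\text{(e)}\\
\varphi\varphi&\iota\varphi& z\,\ca_1\beta_2^{-1}W_1=hz\,\ca_1W_2& z\,(W\beta-h\hW)=0&\text{(e$'$)}\\
\varphi\iota&\varphi\varphi& y\,\cu_1=xy\,\cu_2+y\,W_2W_1\cu_2& y\,(W\hW-1+xU)=0&\text{(f)}\\
\varphi\varphi&\varphi\iota& z\,\ca_1=xz\,\ca_2+z\,\ca_2W_1W_2& z\,(W\hW-1+xU)=0&\text{(f$'$)}\\
\varphi\varphi&\varphi\varphi& W_1\beta_2^{-1}W_1=yz\,U_2+W_2W_1W_2&&\text{(g)}
\end{array}
\]
For instance, (e) uses $\beta_2^{-1}\cu_1=\beta_1\cu_2$ and $W_2\cu_1=\hW_1\cu_2$, while (f) uses $W_1\cu_2=\hW_2\cu_1$ and $\cu_2=U_2\cu_1$.

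\medskip\noindent\textbf{Step 2: the pentagon implies \eqref{eq:sol-h} and \eqref{eq:sol-f}.}
The top left entry of (a) is $x^2+\lambda hyz=1$. By (c) this says $x^2+\lambda x=1$. In particular $hyz=x\neq0$, so (b) gives $h^3=\zeta$, and $y$ can be cancelled in (e) and (f). Comparing the coefficients of $1$ in (f), and of $1$ and $U$ in (e), we find
\[
uv=1\ ,\qquad h^{-9}u=hv\ ,\qquad h^9u+h^3v=hu\ .
\]
Thus $v=h^{-10}u\neq0$, and the last equation becomes $h^8+h^{-8}=1$. Moreover $u^2=h^{10}$, so $W=\pm(h^5+h^{-5}U)$.

To find the sign, put $x_0=-(h^2+h^{-2})$. Lemma~\ref{lem:identities} gives $\hw=\mp hx_0$ and $x_0^2+\lambda x_0=1$. By (c) and (d) we have $x=-\hw/h=\pm x_0$. Since $x^2+\lambda x=1$ as well and $\lambda x_0\ne0$, the sign is $+$.

\medskip\noindent\textbf{Step 3: \eqref{eq:sol-h} and \eqref{eq:sol-f} imply the pentagon.}
Equations (b)--(f$'$) are immediate from Lemma~\ref{lem:identities}. Equation (a) holds because
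\[
N\diag(1,h^2\beta^{-1})
=\begin{pmatrix}x&h^3z\,\ca\beta^{-1}\\ hy\,\cu&h^2\,\hW\beta^{-1}\end{pmatrix}
=\begin{pmatrix}x&z\,\ca\\ hy\,\cu&hW\end{pmatrix}=DM\ .
\]
By \eqref{eq:basis}, it is enough to test (g) on $\cu_1$ and $\cu_2$. Sliding and \eqref{eq:W} give
\[
W_iW_j\cu_i=(W\hW)_i\,\cu_j=\cu_j-x\,\cu_i\qquad(i\neq j)\ .
\]
Using this, (e), and $yz=x/h=-w$, we obtain
\begin{align*}
W_1\beta_2^{-1}W_1\,\cu_1&=hw\,W_2\cu_1=-x\,W_2\cu_1\ ,\\
(yz\,U_2+W_2W_1W_2)\,\cu_1&=-w\,\cu_2+W_2(\cu_2-x\,\cu_1)=-x\,W_2\cu_1\ ,\\[.4em]
W_1\beta_2^{-1}W_1\,\cu_2&=W_1(\beta^{-1}\hW)_2\,\cu_1=h^{-1}W_1W_2\cu_1=h^{-1}(\cu_2-x\,\cu_1)\ ,\\
(yz\,U_2+W_2W_1W_2)\,\cu_2&=-w\lambda\,\cu_2+w(\cu_1-x\,\cu_2)=h^{-1}\big((x^2+\lambda x)\,\cu_2-x\,\cu_1\big)\ .
\end{align*}
As $x^2+\lambda x=1$, this proves (g).

\medskip\noindent\textbf{Step 4: conditions (O2)--(O7).}
From now on assume \eqref{eq:sol-h} and \eqref{eq:sol-f}. Then (O2) and (O3) say that $g^\iota_{\varphi\varphi\varphi}=h^{-1}\id_\sigma$, that $g^\varphi_{\varphi\varphi\varphi}=N$, and that all other $g^a_{bcd}$ are identities. Put $\omega_\iota=\psi_\iota^2$ and $\omega_\varphi=\epsilon\,\psi_\varphi^2$. We claim that (O4)--(O7) are equivalent to
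\begin{equation}\label{eq:ratio}
\omega_\iota=x\,\omega_\varphi\ .
\end{equation}

First we remove the sign $\epsilon$. Every term contains one turn $\triangleright$. It bends the faces $Y,V$ in (O4), (O5) and the faces $Y,Z$ in (O6), (O7). By \eqref{eq:duals}, a non-zero bent face contributes $\epsilon$ exactly when it has an odd number of edges $\varphi$. The two bent faces share one edge, and their other four edges are those in the prefactor. We may therefore bend all strands with $\cu$ and $\ca$, provided we replace each $\psi^2$ by $\omega$. (In (O6) the bent face carries $a'$ in place of $a$. This is immaterial, since the right hand side vanishes for $a\neq a'$.)

In (O4), (O5) the edges $b,d$ vary and the other four are fixed. In (O6), (O7) the edges $a,c$ vary. There are two cases.

\smallskip\noindent\emph{Case 1: some fixed edge is $\iota$.}
We treat (O4), (O5). For (O6), (O7), exchange the roles of $(a,c)$ and $(b,d)$. Of the two faces at the edge $\iota$, one contains $b$ and the other contains $d$. Each is $\one$ if its other two edges agree, and $0$ otherwise. This determines $b$ and $d$, and the remaining two faces then carry the same object. If that object is $0$, the conditions are empty.

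Otherwise a single tetrahedron contributes, and at most two of its faces are $\sigma$. So $f$ and $g$ are scalars $\mu$ and $\nu$ times either the empty diagram or a single arc ($\id_\sigma$, $\cu$ or $\ca$). By \eqref{eq:beta} the braidings contribute mutually inverse scalars, and by the zigzag identities the turned arcs are identity morphisms. Both conditions thus read
\begin{equation}\label{eq:case1}
\omega_b\,\omega_d\,\mu\nu=\omega_p\,\omega_q\ .
\end{equation}
If $a$ or $c$ is $\iota$, then $(b,d)$ is $(p,q)$ or $(q,p)$, and $\mu\nu=1$. So \eqref{eq:case1} holds. If $a=c=\varphi$, then $p$ or $q$ is $\iota$, which forces $b=d=\varphi$. From $M$ and $N$ we read off $\mu\nu=hyz=x$ if just one of $p,q$ is $\iota$, and $\mu\nu=x^2$ if both are. So \eqref{eq:case1} is \eqref{eq:ratio} or its square, and Case~1 is equivalent to \eqref{eq:ratio}.

\smallskip\noindent\emph{Case 2: all fixed edges are $\varphi$.}
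Assume \eqref{eq:ratio}. In each condition, the turned components of $f$ and of $g$ (with their braidings) form two endomorphisms $K_f$ and $K_g$ of $\one\oplus(\sigma\otimes\sigma)$. Their columns are indexed by the varying edge in the source, and their rows by that in the target. With $E=\diag(\omega_\iota/\omega_\varphi,1)=\diag(x,1)$, the condition states that the product of $K_fE$ and $K_gE$, in one of the two orders, is the identity.

An entry with a varying edge $\iota$ is the empty diagram or an arc, and involves no non-trivial braiding. Its coefficient is $1$ by normalisation, except for $a=\iota$, $c=\varphi$, where it is $h$ in $K_f$ and $h^{-1}$ in $K_g$. In (O6), (O7) the bottom right entries are the turns of $W$ and $\hW$. In (O4), (O5) they are the turns of $W\beta=h\hW$ and $\hW\beta^{-1}=h^{-1}W$. Let $M_0,N_0$ be the matrices $M,N$ for $y=x$ and $z=h^{-1}$. Then
\begin{align*}
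\text{(O4), (O5):}\quad
K_fE&=\begin{pmatrix}1&\ca\\ \cu&hW\end{pmatrix}E=M_0D\ ,&
K_gE&=\begin{pmatrix}1&\ca\\ \cu&h^{-1}\hW\end{pmatrix}E=D^{-1}N_0\ ,\\
\text{(O6), (O7):}\quad
K_fE&=\begin{pmatrix}1&\ca\\ h\,\cu&\hW\end{pmatrix}E=N_0\ ,&
K_gE&=\begin{pmatrix}1&h^{-1}\ca\\ \cu&W\end{pmatrix}E=M_0\ .
\end{align*}
By \eqref{eq:N}, the two matrices in each row are mutually inverse. This proves the claim.

\medskip\noindent\textbf{Step 5: condition (O8) and the free parameters.}
The three sums in (O8) agree, because ${}_at_{bc}$ is symmetric in its labels. For $a=\iota$ and $a=\varphi$ the condition reads
\[
\omega_\iota^2+\omega_\varphi^2=\omega_\iota\,\phi^{-2}\ ,\qquad
2\,\omega_\iota+\lambda\,\omega_\varphi=\phi^{-2}\ .
\]
Given \eqref{eq:ratio}, these equations say that $(\omega_\iota\phi^2)^{-1}$ equals $1+x^{-2}$ and $2+\lambda x^{-1}$, respectively. By \eqref{eq:scalars} and $h^{24}=-1$,
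\[
2+\lambda x^{-1}=1+x^{-2}=3-h^4-h^{-4}\ ,
\]
and this number is non-zero since $|h|=1$. As $x^{-1}=-(h^{10}+h^{-10})$, conditions \eqref{eq:ratio} and (O8) together are equivalent to \eqref{eq:sol-psi}.

Finally, a rescaling changes $\phi^2$ by an arbitrary factor and fixes $f$. The automorphism of $T$ which is $\kappa\in\mathbb{C}^\times$ on ${}_\varphi t_{\varphi\varphi}$ and $1$ on all other summands conjugates $M$ by $\diag(1,\kappa^2)$. It replaces $(y,z)$ by $(\kappa^2y,\kappa^{-2}z)$ and changes nothing else.
\end{proof}

\begin{rem}
To recover the coefficients listed in \cite[Eq.\,(5.3)]{MR2}, note that the basis morphism dual to $\ca$ is $\lambda^{-1}\cu$, and that $x^{-1}=h^{14}-h^{10}$. In the notation used there, \eqref{eq:unknowns} and \eqref{eq:sol-f} become
\begin{gather*}
f^{\iota,\,\sigma}_{\varphi\varphi\varphi,\,\varphi\varphi}=h\ ,\qquad
f^{\varphi,\,\varepsilon}_{\varphi\varphi\varphi,\,\varphi\varphi}=u=h^5\ ,\qquad
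f^{\varphi,\,\one}_{\varphi\varphi\varphi,\,\iota\iota}=x=\frac1{h^{12}(h^2-h^{-2})}\ ,\\
f^{\varphi,\,\one}_{\varphi\varphi\varphi,\,\varphi\varphi}=w=-\frac xh\ ,\qquad
f^{\varphi,\,\one}_{\varphi\varphi\varphi,\,\iota\varphi}\,
f^{\varphi,\,\one}_{\varphi\varphi\varphi,\,\varphi\iota}=\lambda yz=\frac{\lambda x}h\ .
\end{gather*}
\end{rem}

\appendix
\section{Appendix: comparison with the polynomial equations}

This appendix is not used in the proof. It lets the reader confirm that the axioms in Section~\ref{sec:axioms}, including the choice of crossings, expand to the system in \cite[Table~1]{MR2}.

Assume that fusion multiplicities are at most one and that each non-zero ${}_at_{bc}$ is simple. Choose basis morphisms $\mathsf b_{(ij)k}\colon i\otimes j\to k$ with duals $\mathsf b^{(ij)k}$. The $F$- and $R$-matrices are defined by
\[
F^{(ijk)l}_{pq}\id_l=\mathsf b_{(ip)l}(1\otimes\mathsf b_{(jk)p})(\mathsf b^{(ij)q}\otimes1)\,\mathsf b^{(qk)l}\ ,\qquad
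\mathsf b_{(ji)k}\,\beta_{i,j}=R^{(ij)k}\,\mathsf b_{(ij)k}\ .
\]
Let $G$ be the inverse of $F$, and put $R^{-(ij)k}=1/R^{(ji)k}$.

In (O1), abbreviate $P={}_at_{sq}$, $Q={}_qt_{de}$, $S={}_st_{bc}$. Then $1_P\otimes\beta_{Q,S}^{-1}=\beta^{-1}_{P\otimes Q,S}\,(\beta_{P,S}\otimes1_Q)$. In total channel $l$, the entry of this morphism from the summand $j$ of $P\otimes S$ to the summand $i$ of $P\otimes Q$ is therefore
\[
R^{(PS)j}\,R^{-(S\,i)l}\,F^{(SPQ)l}_{ij}\ ,
\]
as in the table. The remaining factors $F$ and $G$ in its first equation change the bracketing of triple tensor products.

For (O4)--(O7), write $k=\sum_jk^j\,\mathsf b^{(PQ)j}\mathsf b_{(KL)j}$. Embed a simple object $m$ into $P^*\otimes K$ and $Q\otimes L^*$ by bending one leg of $\mathsf b_{(Pm)K}$ and of $\mathsf b_{(mL)Q}$. Bending $\mathsf b^{(mL)Q}$ gives a morphism $Q\otimes L^*\to m$. Its composite with the second embedding has trace $\dim Q$. Its composite with $k^\triangleleft$ and the first embedding has trace $\sum_jk^j\,G^{(PmL)j}_{KQ}\dim j$. Hence $k^\triangleleft$, and in the same way $k^\triangleright$, act on the summand $m$ by
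\[
\sum_jk^j\,G^{(PmL)j}_{KQ}\,\frac{\dim j}{\dim Q}
\qquad\text{and}\qquad
\sum_jk^j\,F^{(KmQ)j}_{LP}\,\frac{\dim j}{\dim P}\ ,
\]
respectively. Omitting primes and the sums over $i,j$, the two factors in each condition are
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|l|l}
&\text{applied first}&\text{applied second}\\ \hline
\text{(O4)}&f^j\,R^{(YX)j}\,F^{(YmV)j}_{XZ}\,\frac{\dim j}{\dim Z}
&g^i\,R^{-(XY)i}\,G^{(YmV)i}_{ZX}\,\frac{\dim i}{\dim X}\\
\text{(O5)}&g^j\,R^{-(VZ)j}\,F^{(VmY)j}_{ZX}\,\frac{\dim j}{\dim X}
&f^i\,R^{(ZV)i}\,G^{(VmY)i}_{XZ}\,\frac{\dim i}{\dim Z}\\
\text{(O6)}&f^j\,G^{(ZmY)j}_{XV}\,\frac{\dim j}{\dim V}
&g^i\,F^{(ZmY)i}_{VX}\,\frac{\dim i}{\dim X}\\
\text{(O7)}&g^j\,F^{(ZmY)j}_{VX}\,\frac{\dim j}{\dim X}
&f^i\,G^{(ZmY)i}_{XV}\,\frac{\dim i}{\dim V}
\end{array}
\]
These are the factors in \cite[Table~1]{MR2}, where the names $p,q$ are exchanged in (O5) and (O7). The denominators there carry no primes, which only rescales equations with right hand side zero. Conditions (O2), (O3) and (O8) agree as they stand.

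\end{document}
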